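\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ul}{\mathrm{ul}}

\begin{document}

\title[Hartree equations with non-decaying data]{Global well-posedness for Hartree equations with quasi-periodic and non-decaying initial data in two and three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
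We prove that the Hartree equation with a smooth, repulsive, short-range interaction is globally well-posed in dimensions $d\le 3$ for quasi-periodic initial data of any size and with any frequencies. This follows from a global result for data without decay or periodicity. It covers the uniformly local spaces $H^\sigma_{\ul}$ for $\sigma>d/2$, and this exponent is sharp up to the endpoint. The proof combines frequency-dependent localization in space with a local smoothing estimate for moving weights, whose motion is controlled by the conservation of momentum. It applies to infinite Bose and Fermi gases in mixed states as well.
\end{abstract}

\maketitle

\section{Introduction}

Much is now known about dispersive equations with quasi-periodic initial data on bounded time intervals. Local solutions were constructed for the KdV equation in \cite{Tsugawa} and for Schr\"odinger equations in \cite{Oh,DLX,Xu}. Schippa proved Strichartz estimates for quasi-periodic functions in \cite{Schippa1}. In \cite{Schippa2} he used frequency-dependent time localization to solve the KdV and Benjamin--Ono equations half a derivative below the energy method. Whether such solutions exist for all times is a different question. The conserved quantities are spatial means, and a bound on a mean does not prevent energy from arriving from far away and concentrating.

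The global results for large data that we know of are one-dimensional, and most concern integrable equations. Global flows without decay were constructed for the KdV hierarchy in \cite{KKZ} and for the cubic Schr\"odinger equation in \cite{KWXZ}. Klaus \cite{Klaus} proved global well-posedness of the defocusing cubic equation in $M^{\infty,1}(\R)$. For small analytic data the solutions are also almost periodic in time \cite{BDGL,FLLZ}, whereas rough data can lose their spatial almost periodicity \cite{CKV}. Closest to the present paper is the work of Dodson--Soffer--Spencer \cite{DSS}. They used a local energy to obtain global solutions with bounded data for a Schr\"odinger equation on the line with a regularized nonlinearity.

\smallskip

This paper treats dimensions two and three. We study the Hartree equation
\begin{equation}\label{eq:H}
\left\{\begin{array}{cl}
i\partial_tu+\Delta u&=Vu,\qquad V=w*|u|^2,\quad (t,x)\in\R\times\R^d,\\
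u(0)&=u_0,
\end{array}\right.
\end{equation}
which describes a Bose gas in the mean-field regime. Throughout, $d\le3$, and $w$ is a real, even Schwartz function. We assume a form of superstability (cf. \cite{Ruelle}): there is $c_w>0$ such that
\begin{equation}\label{eq:stable}
\iint w(x-x')\rho(x)\rho(x')\,dx\,dx'\ge c_w\int\Big(\int_{B(x,1)}\rho\Big)^2dx\quad\text{for all } 0\le\rho\in L^1.
\end{equation}
This holds if $w\ge0$ and $w(0)>0$. It also holds if $\hat w\ge0$ and $\hat w(0)>0$.

Let $\Lambda\subseteq\R^d$ be a frequency module which has $\nu$ rationally independent generators and spans $\R^d$. Let $H^s_\Lambda\cong H^s(\T^\nu)$ be the Sobolev space of quasi-periodic functions with frequencies in $\Lambda$; see Section \ref{sec:prelim}.

\begin{theorem}\label{thm:QP}
Let $d\le3$ and $s>\nu/2$. Then \eqref{eq:H} is globally well-posed in $H^s_\Lambda$.
\end{theorem}

There is no condition on the size of the data or on the arithmetic of $\Lambda$, and $s>\nu/2$ is the range in which $H^s_\Lambda$ is an algebra. To our knowledge, this is the first global result for arbitrary quasi-periodic data for a Schr\"odinger equation with cubic nonlinearity in more than one dimension.

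Theorem \ref{thm:QP} follows from a result in which quasi-periodicity plays no role. In Section \ref{sec:prelim} we define spaces $X^s$, $s\ge0$, which measure the frequency $K$ on balls of radius $K$. The quantity $\|u\|_{X}^2$, where $X=X^0$, is roughly the largest mass which can reach a unit ball in unit time. We have $H^\sigma_{\ul}\subseteq X^s\subseteq H^s_{\ul}$ for $\sigma>s+d/2$. We allow $u$ to take values in a separable Hilbert space.

\begin{theorem}\label{thm:main}
Let $d\le3$ and $s\ge0$. For every $u_0\in X^s$ there is a unique solution $u\in C(\R,X^s)$ of \eqref{eq:H}. On bounded time intervals, it is a Lipschitz function of $u_0$ on bounded subsets of $X^s$. With $M=1+\|u_0\|_X$ and $C=C(w)$,
\begin{equation}\label{eq:bound}
\|u(t)\|_{X}\le CM^{20}e^{CM|t|}.
\end{equation}
In particular, data in $H^\sigma_{\ul}$ with $\sigma>d/2$ have global solutions, and data in $C_b^\infty$ have global solutions in $C^\infty_b$.
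\end{theorem}

For $\sigma<d/2$ no bound on the local mass holds; see Proposition \ref{prop:sharp}. Data in $X$ need not have finite local energy. The vector-valued case contains the Hartree equation for density matrices. There, the global theory of Lewin--Sabin \cite{LS} concerns perturbations of finite relative energy of a translation-invariant state. Theorem \ref{thm:main} needs no reference state, but it requires a smoother interaction; see Remark \ref{rem:mixed}.

\smallskip

We explain the argument heuristically. In time $\tau$, a wave of frequency $N$ travels the distance $R=N\tau$. A ball of this radius contains energy $E\sim R^d$, and all of it may concentrate. The force $\nabla V$ can then be as large as $E^{1/2}$. The wave may be accelerated and collect energy from an even larger ball. It is better to follow $|\xi|^2+V$ instead of the frequency $\xi$, since this quantity changes only through $\partial_tV$. The pointwise bound $|\partial_tV|\lesssim E^{3/4}$ gives the relative rate $E^{3/4}/N^2$, which is still too large for $d=3$.

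The main observation is that the conservation of momentum bounds $\partial_t^2V$ in $L^1(B_R)$ by $E$. So the set where $\partial_tV$ is large cannot keep pace with a fast wave. A local smoothing estimate with weights that follow this set improves the rate to
\[
E/N^3.
\]
For $d=3$ this is exactly critical. The constants may therefore not deteriorate from one time step to the next. We achieve this by raising $N$ at each step, and by comparing the energy at the new scale directly with its initial value.

The last idea goes back to the work of Fritz--Dobrushin \cite{FD} on infinitely many classical particles in the plane. Three-dimensional classical systems with bounded potentials were treated by Caglioti--Marchioro--Pulvirenti \cite{CMP} through time averages along trajectories; see \cite{CCMP} for the Vlasov equation. Theorem \ref{thm:main} is a quantum mean-field counterpart of these results. Since there are no trajectories, we use positive commutators, as in the theory of local smoothing \cite{CS,Doi}. The truncated energy is in the spirit of the $I$-method \cite{CKSTT}. Frequency-dependent cubes appear in \cite{MMT}, and they play the role that frequency-dependent time intervals play in \cite{Schippa2}.

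Our proof needs a smooth interaction. It does not cover the local cubic equation ($w=\delta$), Coulomb singularities, or dimensions $d\ge4$. It gives no information on almost periodicity in time.

\smallskip

\emph{Outline of the paper.} Section \ref{sec:prelim} introduces the function spaces and a calculus for quadratic forms. In Section \ref{sec:proof} we deduce Theorem \ref{thm:main} from three short-time estimates. The smoothing estimate is proved in Section \ref{sec:smoothing} and used in Section \ref{sec:short} to establish these three estimates. Section \ref{sec:QP} contains the proof of Theorem \ref{thm:QP} and the sharpness result.

\section{Preliminaries and function spaces}\label{sec:prelim}

Implicit constants depend only on $w$, on the order of any derivatives involved and, where they occur, on $s$, $\sigma$ and $\Lambda$. The letters $K$ and $N$ denote numbers in $\{1,2,4,\dots\}$.

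\subsection{Sobolev spaces for quasi-periodic functions}
Let $\Omega$ be a real $\nu\times d$ matrix of rank $d$ such that $\Omega^{\top}$ is injective on $\Z^\nu$, and let $\Lambda=\Omega^\top\Z^\nu$. For $s>\nu/2$, the space $H^s_\Lambda$ consists of the functions $u(x)=U(\Omega x)$ with $U\in H^s(\T^\nu)$. Its norm is $\|U\|_{H^s}$. We also set $\|u\|_{H^\sigma_{\ul}}=\sup_y\|u\|_{H^\sigma(B(y,1))}$.

\subsection{Wave packets and the spaces $X^s$}
We refer to \cite{Folland} for the basic facts on wave packets and Weyl quantization. For $z=(x,\xi)\in\R^{2d}$ let
\[
g_z(v)=\pi^{-d/4}e^{i\xi\cdot(v-x)-|v-x|^2/2},\qquad \mathcal Tu(z)=(2\pi)^{-d/2}\int u\,\bar g_z,\qquad f=|\mathcal Tu|^2.
\]
Then $u=(2\pi)^{-d/2}\int \mathcal Tu(z)g_z\,dz$ and $\int f\,d\xi=\pi^{-d/2}e^{-|\cdot|^2}*|u|^2$. For a function $F\ge0$ on $\R^{2d}$ and $r\ge1$ set
\[
[F]_r=\sup_{y\in\R^d}\int_{B(y,r)\times\R^d}F\,dz,\qquad \phi_{r,y}(x)=\jb{(x-y)/r}^{-8}.
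\]
We use the following facts without comment:
\[
[F]_r\sim\sup_y\int\phi_{r,y}F,\qquad [F]_{r'}\lesssim(r'/r)^d[F]_r\ \ (r'\ge r),\qquad |\partial^\alpha\phi_{r,y}|\lesssim r^{-|\alpha|}\phi_{r,y}.
\]
Let $I_1=\{|\xi|\le2\}$ and $I_K=\{K<|\xi|\le2K\}$ for $K\ge2$. The Banach space $X^s$ is defined by the norm
\[
\|u\|_{X^s}^2=\sum_KK^{2s}[1_{I_K}f]_K .
\]

\begin{lemma}\label{lem:X}
Let $s\ge0$ and $\sigma>s+d/2$. Then $H^\sigma_{\ul}\hookrightarrow X^s\hookrightarrow H^s_{\ul}$. The group $e^{it\Delta}$ is strongly continuous on $X^s$, and $\|Vu\|_{X^s}\lesssim\|V\|_{C_b^n}\|u\|_{X^s}$ for some $n=n(s)$.
\end{lemma}

\begin{proof}
The embeddings follow from $\int\jb{\xi}^{2\sigma}f(x,\xi)\,d\xi\sim\|e^{-|\cdot-x|^2/2}u\|^2_{H^\sigma}$.

The $X^s$-norm is a monotone norm of the function $|\mathcal Tu|$. Translating this function by $\zeta\in\R^{2d}$ increases the norm by a factor $O(\jb{\zeta}^{s+d/2})$. Indeed, for $K\ge4\jb{\zeta}$ only neighboring annuli interact, and for smaller $K$ we use $[f]_K\lesssim K^d[f]_1$. The shear $(x,\xi)\mapsto(x+2t\xi,\xi)$, $|t|\le1$, increases the norm by a bounded factor. Both operator bounds now follow from
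\[
|(e^{it\Delta}g_z,g_{z'})|\lesssim e^{-c|z'-(x+2t\xi,\xi)|^2},\qquad |(Vg_z,g_{z'})|\lesssim\|V\|_{C_b^n}\jb{z-z'}^{-n}.
\]
Truncating the inversion formula in $\xi$ shows that $X^{s+2}$ is dense in $X^s$. Since $\Delta$ maps $X^{s+2}$ to $X^s$, strong continuity follows.
\end{proof}

\subsection{Quadratic forms}
For $u\in L^2_{\ul}$ we define
\[
F=f*\jb{\cdot}^{-40},\qquad \mu(x)=\int F(x,\xi)\,d\xi .
\]
The smoothed density $F$ satisfies
\begin{equation}\label{eq:temp}
F(z+\zeta)\lesssim\jb{\zeta}^{40}F(z).
\end{equation}
We call a smooth symbol $a(x,\xi)$ \emph{admissible} if all its derivatives are $O(\jb{x}^{-4}\jb{\xi}^{-m})$ for every $m$. Its Weyl quantization has the kernel
\[
k_a(v,v')=(2\pi)^{-d}\int e^{i(v-v')\cdot\eta}a\big(\tfrac{v+v'}2,\eta\big)\,d\eta .
\]
The quadratic form $Q(a)=(a^wu,u)$ converges absolutely for $u\in L^2_{\ul}$. With $G(z)=\pi^{-d}e^{-|z|^2}$ we have $Q(a*G)=\int af$. We fix a large absolute integer $n_0$ and write
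\[
a^\#(z)=\max_{|\alpha|\le n_0}|\partial^\alpha a(z)|,\qquad \|V\|=\|V\|_{C_b^{n_0+3}}.
\]

\begin{lemma}\label{lem:forms}
For admissible $a$ we have
\begin{equation}\label{eq:Q}
|Q(a)|\lesssim\int a^\#F,\qquad \Big|Q(a)-\int af\Big|\lesssim\int(\nabla^2a)^\#F,\qquad f\lesssim F.
\end{equation}
The first bound remains true if a function of $x$, with derivatives $O(\jb{x}^{-4})$, is added to $a$. If $u\in C_tX$ solves \eqref{eq:H}, then
\begin{equation}\label{eq:evol}
\frac d{dt}Q(a)=Q(\partial_ta+2\xi\cdot\nabla_xa)+\mathcal R(a),
\end{equation}
where
\begin{equation}\label{eq:R}
|\mathcal R(a)|\lesssim\|V\|\int(\nabla_\xi a)^\#F,\qquad |\mathcal R(a)+Q(\nabla V\cdot\nabla_\xi a)|\lesssim\|V\|\int(\nabla_\xi^3a)^\#F.
\end{equation}
For time-independent $a$ we also have
\begin{equation}\label{eq:Husimi}
\Big|\frac d{dt}\int af-\int(2\xi\cdot\nabla_xa)f\Big|\lesssim\int\big(|\nabla_x\nabla_\xi a|+\|V\||\nabla_\xi a|\big)F.
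\end{equation}
\end{lemma}

\begin{proof}
Let $c\in C_b^\infty(\R^{2d})$, and let $A$ be the operator with kernel $c\,k_a$. Write $(Ag_z,g_{z'})$ as an integral over $(v,v',\eta)$. Integration by parts in $\eta$ gains powers of $\jb{v-v'}^{-1}$. Integration by parts in $v'$ and $v$ gains powers of $\jb{\eta-\xi}^{-1}$ and $\jb{\eta-\xi'}^{-1}$. Together with the Gaussian factors, this gives for $n_0$ large
\[
|(Ag_z,g_{z'})|\lesssim\|c\|_{C_b^{n_0}}\int a^\#(\zeta)\jb{\zeta-z}^{-40}\jb{\zeta-z'}^{-40}\,d\zeta .
\]
The same computation applies to bounded symbols with bounded derivatives. The inversion formula and the Cauchy--Schwarz inequality yield
\begin{equation}\label{eq:amp}
|(Au,u)|\lesssim\|c\|_{C_b^{n_0}}\int a^\#F.
\end{equation}
Taking $c=1$ proves the first bound in \eqref{eq:Q}. By \eqref{eq:temp}, convolution with a rapidly decreasing function is bounded on $L^1(F\,dz)$. The second bound thus follows from Taylor's formula for $a-a*G$, since $G$ is even. The third follows from $\int af=Q(a*G)\lesssim\int|a|F$.

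We have $i[-\Delta,a^w]=(2\xi\cdot\nabla_xa)^w$. Hence \eqref{eq:evol} holds with $\mathcal R(a)$ the form of the kernel $i(V(v)-V(v'))k_a$. Note that $(v-v')k_a=ik_{\nabla_\xi a}$. By Taylor's formula,
\[
V(v)-V(v')=\sum_{|\alpha|=1}c_\alpha(v-v')^\alpha=\nabla V\big(\tfrac{v+v'}2\big)\cdot(v-v')+\sum_{|\alpha|=3}c_\alpha(v-v')^\alpha,
\]
where $\|c_\alpha\|_{C_b^{n_0}}\lesssim\|V\|$. So \eqref{eq:amp} implies \eqref{eq:R}. Finally, \eqref{eq:Husimi} is \eqref{eq:evol} for the symbol $a*G$, because
\[
2\xi\cdot\nabla_x(a*G)=(2\xi\cdot\nabla_xa-\nabla_x\cdot\nabla_\xi a)*G. \qedhere
\]
\end{proof}

We record a consequence of \eqref{eq:temp} and \eqref{eq:Q}. If $k$ is a Schwartz function, then
\begin{equation}\label{eq:point}
\big|Q\big(k(x_0-x)b(\xi)\big)\big|\lesssim_k\int b^\#(\xi)F(x_0,\xi)\,d\xi,
\end{equation}
with a constant that depends on finitely many seminorms of $k$. In particular $|\partial^\alpha V|\lesssim\mu$ for all $\alpha$.

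\section{Proof of the global well-posedness result}\label{sec:proof}

In this section we prove Theorem \ref{thm:main}, assuming the estimates of Section \ref{section:set}.

\subsection{Existence of local solutions}
Lemma \ref{lem:X} and the embedding $X\hookrightarrow L^2_{\ul}$ give
\begin{equation}\label{eq:tri}
\|(w*(u_1\cdot\bar u_2))u_3\|_{X^s}\lesssim\|u_1\|_X\|u_2\|_X\|u_3\|_{X^s}.
\end{equation}
The contraction mapping principle yields a unique maximal solution in $C_tX^s$. By \eqref{eq:tri} and Gronwall's inequality, the $X^s$-norm and the Lipschitz constant of the flow stay bounded as long as the $X$-norm does. It therefore suffices to prove \eqref{eq:bound} on the maximal interval of existence. By time reversal we may take $t\ge0$.

\subsection{Norms at a given scale}
Let $0<\tau\le\tau_0$, where $\tau_0=\tau_0(w)$ is small. From now on
\[
N\ge\tau^{-12},\qquad R=N\tau .
\]
For a density $H\ge0$ on $\R^{2d}$ with marginal $\mu_H=\int H\,d\xi$, we define
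\begin{gather*}
\cL_N(H)=\big[(\jb{\xi}^21_{|\xi|\le N}+\mu_H)H\big]_R,\qquad \cM_N(H)=\sum_{K\ge N}[1_{I_K}H]_{K\tau},\\
\cA_N(H)=\cL_N(H)+N^2\cM_N(H).
\end{gather*}
The first quantity measures the energy of the low frequencies, and the second the mass of the high frequencies. The quantity to be propagated is $\cA_N=\cA_N(F)$. It is continuous in time for $u\in C_tX$. Error terms will involve
\begin{gather*}
m_K=[1_{K/8\le|\xi|\le16K}F]_{K\tau},\qquad \cS_N=\sum_{K\ge N}m_K,\\
\cF_N=\big[(\jb{\xi}^3+\mu\jb{\xi})1_{|\xi|\le2N}F\big]_R .
\end{gather*}

\begin{lemma}\label{lem:norms}
Let $N'\ge N$. The following hold with constants independent of $\tau$.
\begin{enumerate}
\item $\cA_N\lesssim\cA_N(f)$.
\item $\cA_{N'}\lesssim(N'/N)^3\cA_N$, \ $\cS_{N'}\le\cS_N\lesssim N^{-2}\cA_N$, \ and $\mu^2\lesssim\cA_N$.
\item If $\cA_N\le N^4$, then $\cF_{N'}\lesssim N(N'/N)^3\cA_N$.
\item $\tau^3\|u\|_X^2\lesssim\cA_N\lesssim(1+\|u\|_X)^4R^3$.
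\end{enumerate}
\end{lemma}

\begin{proof}
(1) The marginal term is handled by Minkowski's inequality. For the other terms it suffices to show that shifting $f$ by $\eta$ in frequency costs a factor $O(\jb{\eta}^3)$. For the low frequencies we use
\[
\jb{\xi+\eta}^21_{|\xi+\eta|\le N}\lesssim\jb{\eta}^2\jb{\xi}^21_{|\xi|\le N}+N^21_{|\xi|>N}.
\]
In $\cM_N$, the terms with $K\ge4|\eta|$ involve only neighboring annuli. The remaining terms satisfy $[f]_{K\tau}\lesssim(K/N)^3\cA_N(f)$, and $N^2\sum_{K<4|\eta|}(K/N)^3\lesssim\jb{\eta}^3$.

(2) The first two claims follow by covering large balls with smaller ones. For $N\le K\le N'$ we use $K^2(N'/K)^d\le(N'/N)^3N^2$. The last claim follows from \eqref{eq:temp}.

(3) By (2), $\mu\lesssim N^2$. On $|\xi|\le2N$ we have
\[
\jb{\xi}^3+\mu\jb{\xi}\lesssim(N+\mu^{1/2})(\jb{\xi}^2+\mu)\lesssim N(\jb{\xi}^2+\mu),
\]
so this region contributes $O(N(N'/N)^d\cA_N)$. The annulus $I_K$, $N\le K\le N'$, contributes at most $K^3(N'/K)^d[1_{I_K}F]_{K\tau}$. Since $d\le3$, these terms add up to $O(N'^3N^{-2}\cA_N)$.

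(4) The first bound follows from $f\lesssim F$ by covering. For the second, use (1) and $[1_{I_K}f]_R\lesssim(1+R/K)^3[1_{I_K}f]_K$. This gives
\[
\cA_N\lesssim(N^2+R^3)\|u\|_X^2+R^3\|u\|_X^4,
\]
and $N^2\le R^3$.
\end{proof}

Next we truncate the energy. Fix $p_0\in C_c^\infty(\R)$ with $p_0(s)=s$ on $[0,1]$, $p_0\ge0$ on $[0,\infty)$, and $p_0(s)=0$ for $s\ge4$. Let
\[
p(\xi)=N^2p_0(|\xi|^2/N^2),\qquad\chi(\xi)=p_0'(|\xi|^2/N^2).
\]
Thus $\nabla p=2\xi\chi$, with $\chi=1$ for $|\xi|\le N$ and $\chi=0$ for $|\xi|\ge2N$. We define bounded functions $\rho_l$ and $j$ by
\[
\int g\rho_l=Q(g\chi),\qquad \int gj=Q(2g\xi\chi)
\]
for test functions $g(x)$. We set $\rho_h=|u|^2-\rho_l$. With $\phi=\phi_{R,y}$, the localized truncated energy is
\[
\cE_{N,y}=Q(\phi p)+\frac12\iint w(x-x')\sqrt{\phi(x)\phi(x')}\,\rho_l(x)\rho_l(x')\,dx\,dx'.
\]
Let $\cE_N=\sup_y|\cE_{N,y}|$. By \eqref{eq:Q} and \eqref{eq:point},
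\begin{equation}\label{eq:upper}
\cE_N\lesssim\cA_N.
\end{equation}

\subsection{A priori estimates on short time intervals}\label{section:set}
We say that $(N,E)$ \emph{controls} the solution on $[t_0,t_1]$ if
\[
t_1-t_0\le\tau,\qquad R^3\le E\le N^3/\tau,\qquad \cA_N\le E\ \text{ on }[t_0,t_1].
\]
In this case we put $\delta=\tau E/N^3$ and note that
\begin{equation}\label{eq:small}
\tau^4\le\delta\le1,\qquad E\le N^4,\qquad \sqrt E/N^2\le R^{-1/2}\le\tau^4,\qquad \delta E\ge1.
\end{equation}
Under this assumption we shall prove
\begin{align}
\cA_N&\lesssim\cE_N+N^2\cM_N(f)+R^3\quad\text{on }[t_0,t_1],\label{eq:E1}\\
N^2\cM_N(f(t_1))&\lesssim\cA_N(t_0)+\frac1\tau\int_{t_0}^{t_1}\cA_N\,dt+\delta E,\label{eq:E2}\\
|\cE_{N,y}(t_1)-\cE_{N,y}(t_0)|&\lesssim\frac1R\int_{t_0}^{t_1}\cF_N\,dt+\frac{\tau E}N\sup_{[t_0,t_1]}\cS_N+1.\label{eq:E3}
\end{align}
These are Propositions \ref{prop:coercive}, \ref{prop:high} and \ref{prop:energy}. We draw two conclusions from them.

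First, by Lemma \ref{lem:norms} the right-hand side of \eqref{eq:E3} is bounded by that of \eqref{eq:E2}. Both estimates also hold on subintervals. Inserting them into \eqref{eq:E1}, and using \eqref{eq:upper} and Gronwall's inequality, we find $C_1=C_1(w)\ge1$ with
\begin{equation}\label{eq:step}
\cA_N(t)\le C_1\big(\cA_N(t_0)+R^3+\delta E\big)\quad\text{on }[t_0,t_1].
\end{equation}

Second, the energy at coarser scales is almost conserved. Let $N'\ge N$ and $E'=(N'/N)^3E$. If $\delta\le\delta_0$ with $\delta_0=\delta_0(w)$ small, Lemma \ref{lem:norms} shows that $(N',CE')$ controls the solution on $[t_0,t_1]$. It also gives $\cF_{N'}\lesssim NE'$ and $\cS_{N'}\lesssim E/N^2$. Applying \eqref{eq:E3} at the scale $N'$, we obtain
\begin{equation}\label{eq:coarse}
|\cE_{N',y}(t_1)-\cE_{N',y}(t_0)|\lesssim\frac N{N'}E'+\delta\frac N{N'}E'+1\lesssim\frac N{N'}E'.
\end{equation}

\subsection{Conclusion of global well-posedness}
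Decrease $\delta_0$ so that $\delta_0\le1/(4C_1)$. Let $C_*$ and $D\in\{2,4,\dots\}$ be large constants depending on $w$, to be chosen below. Put
\[
\kappa=C_*M^4,\qquad\tau=(\delta_0/\kappa)^{1/4},\qquad N_k=D^kN_0,\qquad E_k=\kappa(N_k\tau)^3,
\]
where $N_0$ is the least dyadic number with $N_0\ge\tau^{-12}$. Then $\tau E_k/N_k^3=\delta_0$ for all $k$, and $\tau\le\tau_0$ if $C_*$ is large.

We claim that $(N_k,E_k)$ controls the solution on $[k\tau,(k+1)\tau]$, as far as the solution exists. Suppose that this holds for all indices less than $k$. By \eqref{eq:upper} and Lemma \ref{lem:norms}(4), $\cE_{N_k}(0)\lesssim E_k/C_*$. Summing \eqref{eq:coarse} over the previous steps gives
\[
\cE_{N_k}(k\tau)\lesssim\frac{E_k}{C_*}+E_k\sum_{i<k}\frac{N_i}{N_k}\lesssim\Big(\frac1{C_*}+\frac1D\Big)E_k.
\]
For $k\ge1$, the previous step also gives
\[
N_k^2\cM_{N_k}(f(k\tau))\lesssim N_k^2\,\frac{E_{k-1}}{N_{k-1}^2}=\frac{E_k}D.
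\]
Moreover, $(N_k,CE_k)$ controls the solution at time $k\tau$, so that \eqref{eq:E1} applies. We conclude that
\[
\cA_{N_k}(k\tau)+(N_k\tau)^3\le C\Big(\frac1{C_*}+\frac1D\Big)E_k,
\]
where $C$ is independent of $k$, $C_*$ and $D$. For $k=0$ this is Lemma \ref{lem:norms}(4).

Choose $C_*$ and $D$ so that the right-hand side is at most $E_k/(4C_1)$. By \eqref{eq:step}, as long as $\cA_{N_k}\le E_k$ on an initial part of $[k\tau,(k+1)\tau]$, we have in fact $\cA_{N_k}\le E_k/2$ there. The claim follows by continuity.

By Lemma \ref{lem:norms}(4), $\|u(t)\|_X^2\lesssim\kappa N_k^3$ on the $k$-th interval. Since $\tau\sim M^{-1}$ and $N_0\sim M^{12}$, this is \eqref{eq:bound}. The last statement of Theorem \ref{thm:main} follows from Lemma \ref{lem:X}, which shows in particular that $\bigcap_sX^s=C_b^\infty$. \hfill$\Box$

\section{Smoothing estimates with moving weights}\label{sec:smoothing}

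In this section and the next, $(N,E)$ controls the solution on $[t_0,t_1]$. We define
\[
e(x)=\int_{|\xi|\le2N}\jb{\xi}^2F\,d\xi+\mu^2,\qquad h(x)=\int_{|\xi|\ge N}F\,d\xi .
\]
By \eqref{eq:temp} and Lemma \ref{lem:norms},
\begin{equation}\label{eq:eh}
\begin{gathered}
\sum_{n\in\Z^d}\phi_{R,y}(n)e(n)\lesssim\int\phi_{R,y}\,e\lesssim E,\qquad \mu+\|V\|\lesssim\sqrt E,\\
h(y)\lesssim\int\phi_{R,y}\,h\lesssim\cS_N\lesssim E/N^2 .
\end{gathered}
\end{equation}
We split the potential as $V=V_l+V_h$, where $V_l=w*\rho_l$ and $V_h=w*\rho_h$. The main part of $\partial_tV_l$ is
\[
J=-\operatorname{div}(w*j).
\]

\begin{lemma}\label{lem:potential}
For every multi-index $\alpha$ we have $|\partial^\alpha V_l|\lesssim\mu$, $|\partial^\alpha V_h|\lesssim h$, and
\[
|\partial^\alpha(\partial_tV_l-J)|\lesssim\frac{\sqrt E}Nh,\qquad|\partial^\alpha J|\lesssim e^{3/4},\qquad|\partial^\alpha\partial_tJ|\lesssim e.
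\]
\end{lemma}

\begin{proof}
Derivatives only replace $w$ by $\partial^\alpha w$, so we take $\alpha=0$. We have
\[
V_l(x_0)=Q\big(w(x_0-x)\chi\big),\qquad J(x_0)=Q(a),\qquad a=-2\xi\cdot\nabla w(x_0-x)\chi .
\]
The bounds for $V_l$ and $V_h$ follow from \eqref{eq:point}. So does
\[
|J|\lesssim\int_{|\xi|\le2N}\jb{\xi}F\,d\xi\le\mu^{1/2}e^{1/2}\le e^{3/4}.
\]
In the formula \eqref{eq:evol} for $\partial_tV_l$, the transport term is $J$. The first bound in \eqref{eq:R} estimates the rest by $\sqrt Eh/N$.

Now apply \eqref{eq:evol} to $a$; this is the conservation of momentum. The transport term is $O(\int_{|\xi|\le2N}\jb{\xi}^2F\,d\xi)$. Since $\nabla_\xi a$ is bounded and all derivatives of $V$ are $O(\mu)$, the term $Q(\nabla V\cdot\nabla_\xi a)$ is $O(\mu(x_0)^2)$. Finally, $\nabla_\xi^3a$ is $O(N^{-2})$ and supported in $N\le|\xi|\le2N$. By \eqref{eq:small} the remainder is $O(e)$.
\end{proof}

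The following is the key estimate. It says that a wave of frequency at least $N$ sees $J$ as if it had size $E/N$, although $J$ may be as large as $E^{3/4}$.

\begin{proposition}\label{prop:key}
Let $K\ge N$, $R\le r\le K\tau$ and $y\in\R^d$. Then
\[
\int_{t_0}^{t_1}\!\!\int_{K/2\le|\xi|\le4K}\phi_{r,y}J^\#F\,dz\,dt\lesssim\frac EN\Big(\int_{t_0}^{t_1}m_K\,dt+\tau m_K(t_0)+\tau m_K(t_1)\Big)+\frac1K .
\]
\end{proposition}

\begin{proof}
\emph{Step 1. The weights.} Let $\lambda=E/N$. Then $\lambda\tau^3\ge N^2\tau^6\ge1$, so
\begin{equation}\label{eq:lambda}
\lambda^{-1/3}\le\tau .
\end{equation}
Let $\mathsf C_n$ be the unit cube centered at $n\in\Z^d$, and define
\[
b_n(t)=\Big(\sup_{\mathsf C_n}J^\#(t)-\lambda\Big)_+ .
\]
By Lemma \ref{lem:potential}, $b_n$ is absolutely continuous. Using $(s-\lambda)_+\le\lambda^{-1/3}s^{4/3}$, we find
\begin{equation}\label{eq:bn}
b_n\lesssim\lambda^{-1/3}e(n),\qquad|\dot b_n|\lesssim e(n).
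\end{equation}
We have $J^\#\le\lambda+b_n$ on $\mathsf C_n$, and the contribution of $\lambda$ is acceptable. By the definition of $F$,
\[
\int_{\mathsf C_n}\int_{K/2\le|\xi|\le4K}F\lesssim P_n+K^{-17}\sqrt E,\qquad P_n=\int_{K/4\le|\xi|\le8K}\jb{x-n}^{-18}f\,dz .
\]
The second term contributes at most $r^dE^{5/4}K^{-17}\le K^{-1}$. It remains to bound $\int\sum_n\phi_{r,y}(n)b_nP_n\,dt$.

\emph{Step 2. Local smoothing for one cube.} Let $\eta\ge0$ be a smooth function which equals $1$ on $1/4\le|\xi|\le8$ and is supported in $1/8\le|\xi|\le16$. Put
\begin{gather*}
a_n=\phi_{R,n}(x)^2\,\eta(\xi/K)\sum_{i=1}^d\frac{\xi_i}K\arctan(x_i-n_i),\\
A_n=\int a_nf,\qquad q_n=\int_{K/8\le|\xi|\le16K}\phi_{R,n}^2F .
\end{gather*}
Then $|A_n|\lesssim q_n$. When $2\xi\cdot\nabla_x$ falls on the arctangents, the resulting term is nonnegative. On $K/4\le|\xi|\le8K$ it is at least $cK\jb{x-n}^{-18}$. When it falls on $\phi_{R,n}^2$, we get $O(K/R)\phi_{R,n}^2$. Also $|\nabla_\xi a_n|+|\nabla_x\nabla_\xi a_n|\lesssim K^{-1}\phi_{R,n}^2$. Hence \eqref{eq:Husimi} gives
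\begin{equation}\label{eq:smoothing}
cKP_n\le\dot A_n+C\Big(\frac KR+\frac{\sqrt E}K\Big)q_n .
\end{equation}

\emph{Step 3. Summation.} Since $r\ge R$, we have $\phi_{r,y}(n)\phi_{R,n}(x)\lesssim\phi_{r,y}(x)$. Together with \eqref{eq:eh} and $r\le K\tau$, this yields
\[
\sum_n\phi_{r,y}(n)e(n)q_n\lesssim E\,m_K .
\]
Multiply \eqref{eq:smoothing} by $\phi_{r,y}(n)b_n$, integrate by parts in time, and sum over $n$. By \eqref{eq:bn},
\begin{align*}
K\int\sum_n\phi_{r,y}(n)b_nP_n\,dt\lesssim{}&\lambda^{-1/3}E\big(m_K(t_0)+m_K(t_1)\big)\\
&+E\Big(1+\lambda^{-1/3}\frac KR+\lambda^{-1/3}\frac{\sqrt E}K\Big)\int m_K\,dt .
\end{align*}
By \eqref{eq:lambda}, $\lambda^{-1/3}K/R\le K/N$. Since $E\le N^4$, we have $\lambda^{-1/3}\sqrt E=N^{1/3}E^{1/6}\le N$. Dividing by $K\ge N$ and using \eqref{eq:lambda} for the boundary terms finishes the proof.
\end{proof}

\section{Short-time estimates}\label{sec:short}

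\subsection{Short-time estimates for high frequencies}

\begin{proposition}\label{prop:high}
The estimate \eqref{eq:E2} holds.
\end{proposition}

\begin{proof}
Let $K\ge N$. Fix a smooth function $\psi\ge0$ which equals $1$ on $[1,4]$ and is supported in $[1/4,16]$. Put
\[
\psi_K=\psi(|\xi|^2/K^2),\qquad\psi_K^\flat=K^{-2}\psi'(|\xi|^2/K^2),\qquad\phi=\phi_{K\tau,y}.
\]
Then $\nabla\psi_K=2\xi\psi_K^\flat$. We use the symbol
\[
a=\phi\,(\psi_K+V_l\psi_K^\flat),
\]
which is a first-order approximation of $\phi\,\psi((|\xi|^2+V_l)/K^2)$. By \eqref{eq:Q} and \eqref{eq:small},
\begin{equation}\label{eq:compare}
\Big|Q(a)-\int\phi\psi_Kf\Big|\lesssim\Big(\frac1{R^2}+\frac{\sqrt E}{K^2}\Big)m_K\lesssim\delta m_K .
\end{equation}
The two terms containing $\xi\cdot\nabla V_l$ cancel in the following computation:
\begin{align*}
\partial_ta+2\xi\cdot\nabla_xa-\nabla V\cdot\nabla_\xi a={}&\phi\psi_K^\flat J+2\xi\cdot\nabla\phi\,(\psi_K+V_l\psi_K^\flat)\\
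&+\phi\psi_K^\flat(\partial_tV_l-J-2\xi\cdot\nabla V_h)-\phi V_l\nabla V\cdot\nabla\psi_K^\flat .
\end{align*}
All terms are supported in $K/2\le|\xi|\le4K$. The second term on the right is $O(\phi/\tau)$, together with its derivatives. By Lemma \ref{lem:potential} and \eqref{eq:eh}, the second line and its derivatives are bounded by
\[
\phi\Big(\frac{E^{3/2}}{K^2N^3}+\frac E{KN^2}+\frac E{K^3}\Big)\lesssim\frac E{N^3}\phi\le\frac\phi\tau .
\]
The third-order remainder in \eqref{eq:R} is $O(\sqrt EK^{-3}m_K)$. Therefore
\[
\Big|\frac d{dt}Q(a)\Big|\lesssim\frac{m_K}\tau+\frac1{K^2}\int_{K/2\le|\xi|\le4K}\phi J^\#F .
\]
We integrate in time and apply Proposition \ref{prop:key} with $r=K\tau$. We then use \eqref{eq:compare} and take the supremum over $y$. Since $E/(NK^2)\le\delta/\tau$, this gives
\[
[1_{I_K}f(t_1)]_{K\tau}\lesssim m_K(t_0)+\frac1\tau\int_{t_0}^{t_1}m_K\,dt+\delta m_K(t_1)+K^{-3}.
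\]
Sum over $K\ge N$, multiply by $N^2$, and use $N^2\cS_N\lesssim\cA_N\le E$ and $\delta E\ge1$.
\end{proof}

\subsection{Short-time energy estimates}

Let $\phi=\phi_{R,y}$ and $\varphi=\sqrt\phi$. If $g$ is $\phi$ or $\varphi$, then all derivatives of $w(x-x')(g(x')-g(x))$ are $O(R^{-1}g(x)\jb{x-x'}^{-m})$ for every $m$. Hence \eqref{eq:point} gives
\begin{equation}\label{eq:comm}
\begin{aligned}
\tilde V:=\varphi\,w*(\varphi\rho_l)&=\phi V_l+O(R^{-1}\phi\mu),\\
\phi\nabla V_h&=\nabla w*(\phi\rho_h)+O(R^{-1}\phi\mu).
\end{aligned}
\end{equation}
The derivatives of the error terms obey the same bounds.

\begin{proposition}\label{prop:coercive}
The estimate \eqref{eq:E1} holds.
\end{proposition}

\begin{proof}
We have $(\nabla^2(\phi p))^\#\lesssim\phi(1+R^{-1}\jb{\xi}^2)1_{|\xi|\le2N}$. By \eqref{eq:Q},
\[
Q(\phi p)=\int\phi pf+O\Big(\int\phi\mu+R^{-1}\cA_N\Big).
\]
Replacing $\rho_l$ by $|u|^2$ in the potential energy changes it by
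\[
\frac12\int\rho_h\,\varphi\,w*\big(\varphi(|u|^2+\rho_l)\big)=O\Big(\int\phi\mu h\Big)=O\big(\sqrt EN^{-2}\cA_N\big).
\]
Also $\int\phi\mu\lesssim R^{3/2}\cA_N^{1/2}$ by the Cauchy--Schwarz inequality. We apply \eqref{eq:stable} to $\varphi|u|^2\in L^1$ and use $p\ge0$ and \eqref{eq:small}. This gives
\[
\int_{B(y,R)}\Big\{\int_{|\xi|\le N}\jb{\xi}^2f\,d\xi+\Big(\int_{B(x,1)}|u|^2\Big)^2\Big\}dx\lesssim\cE_N+R^{3/2}\cA_N^{1/2}+\tau^4\cA_N .
\]
By Minkowski's inequality, the supremum of the left-hand side over $y$ dominates $\cL_N(f)$. Now Lemma \ref{lem:norms}(1) yields
\[
\cA_N\lesssim\cE_N+N^2\cM_N(f)+R^{3/2}\cA_N^{1/2}+\tau^4\cA_N .
\]
If $\tau_0$ is small, the claim follows from Young's inequality.
\end{proof}

\begin{proposition}\label{prop:energy}
The estimate \eqref{eq:E3} holds.
\end{proposition}

\begin{proof}
We have $\nabla p=2\xi\chi$, and $\nabla^3p$ is $O(N^{-1})$ and supported in $N\le|\xi|\le2N$. By Lemma \ref{lem:forms},
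\[
\frac d{dt}Q(\phi p)=-\int\phi\,j\cdot\nabla V+O\Big(\frac{\cF_N}R+\frac{\sqrt E}N\cS_N\Big).
\]
Since $w$ is even, the derivative of the potential energy is $\int\tilde V\partial_t\rho_l$. We apply \eqref{eq:evol} and the first bound in \eqref{eq:R} to the symbol $\tilde V\chi$, with $\tilde V$ frozen in time. As $\tilde V$ and its derivatives are $O(\sqrt E\phi)$, we get
\[
\int\tilde V\partial_t\rho_l=\int j\cdot\nabla\tilde V+O\Big(\frac EN\cS_N\Big).
\]
We add the two identities. By \eqref{eq:comm},
\[
\nabla\tilde V-\phi\nabla V=-\nabla w*(\phi\rho_h)+O(R^{-1}\phi\mu),
\]
and the pairing of the error with $j$ is $O(\cF_N/R)$ by \eqref{eq:Q}. Since $\nabla w$ is odd,
\[
\int j\cdot\nabla w*(\phi\rho_h)=\int\phi J\rho_h=Q\big(\phi J(1-\chi)\big).
\]
Altogether,
\[
\Big|\frac d{dt}\cE_{N,y}\Big|\lesssim\frac{\cF_N}R+\frac EN\cS_N+\sum_{K\ge N}\int_{K/2\le|\xi|\le4K}\phi J^\#F .
\]
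Integrate in time, apply Proposition \ref{prop:key} with $r=R$, and sum over $K$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Global well-posedness for quasi-periodic data}\label{sec:QP}

\subsection{Proof of Theorem \ref{thm:QP}}
For $u(t,x)=U(t,\Omega x)$, equation \eqref{eq:H} becomes
\begin{equation}\label{eq:hull}
i\partial_tU+|\Omega^\top\nabla|^2U=\mathcal N(U),\qquad\mathcal N(U)(\theta)=U(\theta)\int w(x)|U(\theta-\Omega x)|^2dx,
\end{equation}
on $\T^\nu$. Here $|\Omega^\top\nabla|^2=\sum_{i\le d}(\Omega^\top\nabla)_i^2$. The linear flow is unitary on the algebra $H^s(\T^\nu)$. So \eqref{eq:hull} is locally well-posed, and it suffices to bound $\|U(t)\|_{H^s}$ on bounded time intervals.

For $\theta\in\T^\nu$ let $u_\theta(t,x)=U(t,\theta+\Omega x)$. By the trace theorem,
\[
\|u_\theta\|_{H^\sigma_{\ul}}\lesssim\|U\|_{H^s},\qquad\sigma=s-\frac{\nu-d}2>\frac d2,
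\]
uniformly in $\theta$. Thus $u_\theta\in C_tX$, and it solves \eqref{eq:H}. Theorem \ref{thm:main} gives
\begin{equation}\label{eq:star}
\|U(t)\|_*:=\sup_\theta\|u_\theta(t)\|_{L^2(B(0,1))}\le Ce^{C|t|},
\end{equation}
where $C$ depends only on $w$, $s$, $\Lambda$ and $\|U(0)\|_{H^s}$.

Next we show that the nonlinearity is tame with respect to $\|\cdot\|_*$. For two functions $u,u'$ on $\R^d$, the decay of $w$ gives
\[
\big\|(w*|u|^2)u-(w*|u'|^2)u'\big\|_{L^2(B(0,1))}\lesssim\big(\|u\|_{L^2_{\ul}}^2+\|u'\|_{L^2_{\ul}}^2\big)\|\jb{x}^{-2}(u-u')\|_{L^2}.
\]
Apply this to the restrictions of $U$ and $U'$ to $\theta+\Omega\R^d$, and integrate the square over $\theta$. Since $\jb{x}^{-4}$ is integrable, we obtain
\begin{equation}\label{eq:Lip}
\|\mathcal N(U)-\mathcal N(U')\|_{L^2}\lesssim\big(\|U\|_*^2+\|U'\|_*^2\big)\|U-U'\|_{L^2}.
\end{equation}
Let $U_{\le K}$ be a smooth Littlewood--Paley truncation on $\T^\nu$, with $U_{\le1/2}=0$. The norm $\|\cdot\|_*$ is translation-invariant, so $\|U_{\le K}\|_*\lesssim\|U\|_*$. Write
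\[
\mathcal N(U)=\sum_K\big(\mathcal N(U_{\le K})-\mathcal N(U_{\le K/2})\big).
\]
The $K$-th term has frequencies $O(K)$. By \eqref{eq:Lip}, its $L^2$-norm is at most $C\|U\|_*^2\|U_{\le K}-U_{\le K/2}\|_{L^2}$. As $s>0$, Schur's test yields
\[
\|\mathcal N(U)\|_{H^s}\lesssim\|U\|_*^2\|U\|_{H^s}.
\]
With \eqref{eq:star} and Gronwall's inequality we conclude that $\|U(t)\|_{H^s}\le\exp(Ce^{C|t|})$. \hfill$\Box$

\begin{remark}
Smooth almost periodic data stay almost periodic in space. Let $u_0\in C_b^\infty$ be almost periodic in the sense of Bohr. By interpolation, its translates are precompact in every $C_b^k$, and hence in every $X^s$. The flow is continuous on $X^s$ and commutes with translations. So the translates of $u(t)$ are precompact in $X^s$, and hence in $L^\infty$.
\end{remark}

\begin{remark}\label{rem:mixed}
Let $0\le\gamma_0\le g(-i\nabla)$ be a density matrix on $L^2(\R^d)$, where $g$ is bounded and $\int\jb{\xi}^dg(\xi)\,d\xi<\infty$. Take an orthonormal basis $(e_n)$ of $L^2(\R^d)$ and the $\ell^2$-valued function $u_0=(\gamma_0^{1/2}e_n)_n$. Then
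\[
f(z)=(2\pi)^{-d}(\gamma_0g_z,g_z)\lesssim(g*e^{-|\cdot|^2})(\xi),
\]
so $u_0\in X$. If $u=(u_n)$ is the solution from Theorem \ref{thm:main}, then $\gamma=\sum_n|u_n\rangle\langle u_n|$ is a global solution of
\[
i\partial_t\gamma=[-\Delta+w*\rho_\gamma,\gamma],\qquad\gamma(0)=\gamma_0,\qquad \rho_\gamma=\sum_n|u_n|^2.
\]
The state $\gamma_0$ need not be close to a translation-invariant state, even at spatial infinity.
\end{remark}

\subsection{Sharpness of the regularity in Theorem \ref{thm:main}}
Below $\sigma=d/2$ the local mass can be inflated by linear focusing. This is the mechanism of dispersive blow-up, cf. \cite{BS}.

\begin{proposition}\label{prop:sharp}
Let $0\le\sigma<d/2$ and $t_0,\varepsilon>0$. There is a Schwartz function $u_0$ with $\|u_0\|_{H^\sigma_{\ul}}\le\varepsilon$ whose solution satisfies $\|u(t_0)\|_{L^2(B(0,1))}\ge1/\varepsilon$.
\end{proposition}

\begin{proof}
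Let $m=2/\varepsilon$ and $v(t)=e^{i(t-t_0)\Delta}\big(mK^{d/2}g_0(K\cdot)\big)$, and take $u_0=v(0)$. The dispersive estimate gives
\[
\|\partial^\alpha v(t)\|_{L^\infty}\lesssim mK^{|\alpha|}(K|t-t_0|)^{-d/2}.
\]
By interpolation, $\|u_0\|_{H^\sigma_{\ul}}\lesssim mt_0^{-d/2}K^{\sigma-d/2}$, which tends to $0$ as $K\to\infty$.

The solution lies in $C_tL^2$, and $\|u(t)\|_{L^2}=\|v(t)\|_{L^2}=m$. By Duhamel's formula,
\[
\|(u-v)(t)\|_{L^2}\lesssim\int_0^t\Big(m^2\|u-v\|_{L^2}+m\|w*|v|^2\|_{L^\infty}\Big)ds .
\]
Here $\|w*|v(s)|^2\|_{L^\infty}\lesssim m^2\min(1,(K|s-t_0|)^{-d})$. Gronwall's inequality gives $\|(u-v)(t_0)\|_{L^2}\to0$ as $K\to\infty$. Since $\|v(t_0)\|_{L^2(B(0,1))}\to m$, the claim follows.
\end{proof}

\end{document}
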